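\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Cardminsat}{\textsc{CardMinSat}}
\newcommand{\CMS}{\textsc{Cms}}
\newcommand{\sat}{\textsc{Sat}}
\newcommand{\THETA}{\Theta_2^{\mathrm{P}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\wclos}[1]{\langle #1\rangle_{w}}
\newcommand{\E}[1]{\mathsf{E}_{#1}}
\newcommand{\rOR}{\mathsf{OR}^2}
\newcommand{\rXOR}{\mathsf{XOR}^3}

\title{An Elementary Proof of the Dichotomy for Reasoning with
Cardinality-Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several forms of reasoning in AI keep only those models of a formula that
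have the fewest true atoms. The basic decision problem of this kind,
\Cardminsat, asks whether one of these models contains a given atom.
Creignou, Olive and Schmidt (AAAI 2023) classified it in Schaefer's
framework: it is tractable for 0-valid, Horn and width-2-affine constraint
languages, and $\THETA$-complete for all others. Their proof goes through
Post's lattice with the help of weak bases, and builds on an earlier
classification of the Krom fragment. We give a short proof of the full
theorem that needs none of these results. Its main step is to put the weights
1 and 2 on the literals of a prime implicate.
\end{abstract}

\section{Introduction}

Preferring solutions of least cardinality is a common principle in knowledge
representation. Dalal's revision operator changes as few atoms as possible
\cite{Dalal88}, and in abduction one often asks for explanations with as few
hypotheses as possible \cite{EG95}. The resulting problems are frequently
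complete for $\THETA$. A convenient source of hardness for them is
\Cardminsat, the problem of deciding whether a given atom holds in at least
one cardinality-minimal model of a given formula.

\smallskip

Schaefer's framework \cite{Schaefer78} makes it possible to ask exactly which
types of constraints make this problem hard. Creignou, Pichler and Woltran
\cite{CPW18} answered the question for Krom languages, and Creignou, Olive and
Schmidt \cite{COS23} for all languages. The proof in \cite{COS23}, the only
one we know of, rests on Post's lattice \cite{Post41}, on the theory of weak
bases \cite{SS08}, on Lagerkvist's list of minimal weak bases
\cite{Lagerkvist14}, and on the Krom classification. It handles ternary XOR by
a chain of five reductions, and then examines eight co-clones and four
infinite families of co-clones.

\smallskip

Our contribution is a direct proof of the same theorem. Let $\E{j}$ be the
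relation ``exactly one of $j$ variables is true''. If a language lies outside
the three tractable classes, then each of the three failures is witnessed by a
prime implicate, and minimizing a weight on that implicate gives one of these
relations:
\[
\text{not 0-valid: }\E1,\qquad
\text{not Horn: }\E2,\qquad
\text{not width-2-affine: }\E3 .
\]
Each step uses the relation obtained in the preceding one. With $\E3$ we can
write down any $\THETA$ computation, and at the very end we remove the
weights. Apart from unit propagation for Horn formulas, the only outside fact
that we use is the NP-completeness of \sat.

\smallskip

Several ingredients come from earlier work. Defining a relation by the optimal
solutions of an instance is known as weighted primitive positive definability
\cite{Thapper10,JKT11}; see also \cite{FZ15}. Jonsson, Lagerkvist, Schmidt and
Uppman \cite{JLSU14} combine it with weak bases to study Max Ones, and our
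Lemma~\ref{lem:subst} is the usual substitution argument for this notion.
Khanna, Sudan, Trevisan and Williamson \cite{KSTW01} showed that the Min Ones
problem has the same three tractable classes, and the copying of variables in
Lemma~\ref{lem:unweight} is the device used there to remove weights. The route
from constants through disequality to one-in-three goes back to Schaefer
\cite{Schaefer78}, and prime implicates are a known means of recognizing his
classes \cite{ZH02}. Recovering oracle answers from an optimum, as in
Lemma~\ref{lem:hard}, is a standard idea \cite{Krentel88,BH91}. What we add is
the observation that these tools, linked by Lemma~\ref{lem:prime}, give the
whole dichotomy at once. We prove every statement about them that we need.

\section{Preliminaries}

\paragraph{Propositional logic.}
We write $\var(\phi)$ for the set of variables of a formula $\phi$, and
$|\sigma|$ for the number of variables that an assignment $\sigma$ sets to~1.
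A model $\sigma\colon\var(\phi)\to\{0,1\}$ of $\phi$ is
\emph{cardinality-minimal} if no model has a smaller value of $|\sigma|$.

The literals of a clause are taken on distinct variables. A clause is
\emph{positive} if all its literals are. A clause $C$ over $\var(\phi)$ is a
\emph{prime implicate} of $\phi$ if $\phi\models C$ and no literal can be
deleted from $C$ without losing this property. For a clause entailed by
$\phi$, being prime thus means:
\begin{equation}\label{eq:prime}
\begin{array}{c}
\text{for each literal $\ell$ of $C$, some model of $\phi$}\\
\text{makes $\ell$ the only true literal of $C$.}
\end{array}
\tag{$*$}
\end{equation}
Every formula is equivalent to the conjunction of its prime implicates.
Indeed, given a non-model, start from the clause that excludes just this
assignment, and delete literals as long as the clause remains entailed. The
result is a prime implicate that the non-model falsifies.

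\paragraph{Schaefer's framework.}
A \emph{constraint language} $\Gamma$ is a finite set of nonempty Boolean
relations.\footnote{Nonemptiness is implicit in \cite{COS23}. Adding the empty
relation to a 0-valid language destroys 0-validity, yet every instance remains
negative. Nothing is lost by the convention: an instance that uses an empty
relation is negative, so such relations can be deleted from $\Gamma$
beforehand.}
A \emph{$\Gamma$-formula} is a conjunction of constraints $R(v_1,\dots,v_k)$
with $R\in\Gamma$, where variables may be repeated. By the prime implicates of
a relation $R$ we mean those of $R(x_1,\dots,x_k)$, for distinct variables
$x_i$. A relation is
\begin{itemize}
\item \emph{0-valid} if it contains $(0,\dots,0)$;
\item \emph{Horn} if it is the solution set of a conjunction of clauses, each
having at most one positive literal;
\item \emph{width-2-affine} if it is the solution set of a system of equations
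of the forms $x=a$ and $x\oplus y=a$, with $a\in\{0,1\}$.
\end{itemize}
A language has one of these properties when all its relations do. We let
$\E{j}$ be the set of tuples in $\{0,1\}^j$ with exactly one 1. So $\E1(x)$
says $x=1$, and $\E2(x,y)$ says $x\neq y$. The relations defined by $x\lor y$
and $x\oplus y\oplus z$ are denoted by $\rOR$ and $\rXOR$.

\paragraph{Complexity classes.}
The class $\THETA$ consists of the problems decidable in polynomial time with
$O(\log n)$ queries to an NP oracle, which we may take to be \sat. Hardness
refers to polynomial-time many-one reductions.

\section{\Cardminsat}

For a fixed constraint language $\Gamma$, the problem is the following.

\begin{quote}
$\CMS(\Gamma)$\\
\emph{Instance:} A $\Gamma$-formula $\phi$ and a variable $x\in\var(\phi)$.\\
\emph{Question:} Does some cardinality-minimal model of $\phi$ set $x$ to 1?
\end{quote}

The result to be proved is the main theorem of \cite{COS23}.

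\begin{theorem}[Creignou, Olive and Schmidt]\label{thm:main}
For every constraint language $\Gamma$, the problem $\CMS(\Gamma)$ is in
$\mathrm{P}$ when $\Gamma$ is 0-valid, Horn or width-2-affine, and is
$\THETA$-complete in all other cases.
\end{theorem}

\section{Technical tools}

\subsection{Method of proof}

Auxiliary variables are awkward for \Cardminsat\ because they count towards
the cardinality of a model. We therefore work with weights, which allow a
variable to cost nothing.

A \emph{weighted formula} is a pair $(\phi,w)$ with
$w\colon\var(\phi)\to\{0,1,2,\dots\}$. Weights are written in unary, and any
weight that we do not specify is~0. The \emph{cost} of an assignment $\sigma$
is $w(\sigma)=\sum_v w(v)\sigma(v)$. A model of least cost is \emph{optimal}.

\begin{definition}
A weighted formula $(\psi,w)$, together with distinct variables
$x_1,\dots,x_k\in\var(\psi)$, \emph{defines} the relation
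\[
\{(\sigma(x_1),\dots,\sigma(x_k)) \mid
\sigma \text{ is an optimal model of }(\psi,w)\}.
\]
We write $\wclos{\Gamma}$ for the set of nonempty relations defined by
weighted $\Gamma$-formulas.
\end{definition}

Taking all weights equal to 0 shows that $\Gamma\subseteq\wclos{\Gamma}$.

\begin{example}\label{ex:xor}
The models of $\rXOR(x,y,z)$ are $100$, $010$, $001$ and $111$. With weight~1
on each variable, the first three are optimal. Hence
$\E3\in\wclos{\{\rXOR\}}$.
\end{example}

The first lemma lets us use defined relations as if they belonged to $\Gamma$.

\begin{lemma}\label{lem:subst}
Let $\Gamma,\Delta$ be constraint languages with
$\Delta\subseteq\wclos{\Gamma}$. From a satisfiable weighted $\Delta$-formula
$(\phi,w)$ one can compute in polynomial time a weighted $\Gamma$-formula
$(\phi',w')$ whose optimal models, restricted to $\var(\phi)$, are exactly the
optimal models of $(\phi,w)$. In particular,
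$\wclos{\Delta}\subseteq\wclos{\Gamma}$.
\end{lemma}

\begin{proof}
Fix a definition of each relation of $\Delta$. For a constraint
$C=S(v_1,\dots,v_k)$ of $\phi$, let $m_C$ be the optimal cost of the
definition of $S$. Let $(\psi_C,w_C)$ be a copy of that definition in which
each $x_i$ is replaced by $v_i$ and all other variables are fresh; when
variables are identified, their weights are added. Every model of $\psi_C$ has
$w_C$-cost at least $m_C$. Moreover, an assignment to $v_1,\dots,v_k$
satisfies $C$ if and only if it extends to a model of $\psi_C$ of $w_C$-cost
exactly $m_C$. Put
\[
N=1+\sum_v w(v),\qquad M=\sum_C m_C,\qquad
\phi'=\bigwedge_C\psi_C,\qquad w'=w+N\sum_C w_C .
\]
Call a model $\tau$ of $\phi'$ \emph{tight} if $w_C(\tau)=m_C$ for all $C$.
The restrictions of the tight models are exactly the models of $\phi$, so
tight models exist. A tight model with restriction $\sigma$ costs
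$NM+w(\sigma)<N(M+1)$, and any other model costs at least $N(M+1)$. Thus a
model of $\phi'$ is optimal if and only if it is tight and its restriction is
optimal.
\end{proof}

The second lemma brings us back to cardinality.

\begin{lemma}\label{lem:unweight}
Let $\Gamma$ be a constraint language. From a satisfiable weighted
$\Gamma$-formula $(\phi,w)$ one can compute in polynomial time a satisfiable
$\Gamma$-formula $\phi'$, each of whose cardinality-minimal models restricts
to an optimal model of $(\phi,w)$.
\end{lemma}

\begin{proof}
Let $n=|\var(\phi)|$ and $w'(v)=(n+1)w(v)+1$. Since
$w'(\sigma)=(n+1)w(\sigma)+|\sigma|$, a model that is optimal for $w'$ is
optimal for $w$. Choose pairwise disjoint sets of variables $K_v$ with
$v\in K_v$ and $|K_v|=w'(v)$. To obtain $\phi'$, replace each constraint
$R(v_1,\dots,v_k)$ by all the constraints $R(u_1,\dots,u_k)$ with
$u_i\in K_{v_i}$. This takes polynomial time because the arities in $\Gamma$
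are bounded. Each model $\sigma$ of $\phi$ gives a model $\sigma^+$ of $\phi'$
that takes the value $\sigma(v)$ throughout $K_v$, and
$|\sigma^+|=w'(\sigma)$.

Let $\tau$ be a cardinality-minimal model of $\phi'$. Pick in each $K_v$ a
variable $u_v$ on which $\tau$ is smallest, and set $\sigma(v)=\tau(u_v)$.
Then $\sigma$ satisfies $\phi$, because $\phi'$ contains the copy of $\phi$ on
the variables $u_v$. Also $\sigma^+\le\tau$ pointwise, so $\tau=\sigma^+$ by
minimality. Hence $\tau$ restricts to $\sigma$, and
$w'(\sigma)=|\tau|\le|\rho^+|=w'(\rho)$ for every model $\rho$ of $\phi$.
\end{proof}

\subsection{A specific hardness result}

We need hardness for one relation only, and we may use weights to get it.

\begin{lemma}\label{lem:hard}
Let $L\in\THETA$. From a word $s$ one can compute in polynomial time a
satisfiable weighted $\{\E3\}$-formula and a variable $x$ in it, such that
every optimal model sets $x$ to 1 if $s\in L$, and to 0 otherwise.
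\end{lemma}

\begin{proof}
Take a machine that decides $L$ in polynomial time with $O(\log|s|)$ queries
to \sat. By adding a clock and a counter, we may assume that both bounds hold
whatever answers it receives. Running it on $s$ with all sequences of answers
produces, in polynomial time, a decision tree. Let $\theta_1,\dots,\theta_m$
be the formulas queried in this tree, renamed to have disjoint sets of
variables, and let $x,y_1,\dots,y_m$ be fresh. Describe a branch by a
conjunction of literals, using $y_i$ for the answer ``$\theta_i$ is
unsatisfiable'' and $\neg y_i$ for the opposite answer. Let $D$ be the
disjunction of the descriptions of the accepting branches. Consider
\[
\chi=(x\leftrightarrow D)\land\bigwedge_{i=1}^m(y_i\lor\theta_i),
\qquad\text{with weight 1 on each } y_i .
\]
If $\theta_i$ is unsatisfiable, then $y_i=1$ in all models. As the $\theta_i$
share no variables, there is a model in which all the remaining $y_i$ are~0.
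So in every optimal model the $y_i$ are the correct answers, and $x=1$ if and
only if $s\in L$.

It remains to express $\chi$ with $\E3$. Write $\chi$ as a circuit of binary
NOR gates and introduce a variable for each gate. For a gate $g$ with inputs
$a,b$, possibly equal, take fresh $p,q,r$ and the constraints
\[
\E3(a,g,p)\land\E3(b,g,q)\land\E3(p,q,r).
\]
If $a=1$ or $b=1$, their only solution has $g=0$, $p=\neg a$, $q=\neg b$ and
$r=a\land b$. If $a=b=0$, then $p=q=\neg g$, so their only solution has
$g=r=1$ and $p=q=0$. They therefore express $g=\neg(a\lor b)$. For the output
gate $o$ add $\E3(o,f,f)$ with $f$ fresh, which forces $o=1$. The models of
the resulting formula restrict exactly to the models of $\chi$. We give all
new variables weight~0, so costs are unchanged.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the upper bounds. For any $\Gamma$, binary search finds the
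least cardinality of a model, or detects that there is no model, with
logarithmically many NP queries. One more query asks for a model of this
cardinality with $x=1$. So $\CMS(\Gamma)\in\THETA$.

If $\Gamma$ is 0-valid, the all-0 assignment is the only cardinality-minimal
model. If $\Gamma$ is Horn, unit propagation either refutes the formula or
finds its pointwise least model, which is the only cardinality-minimal one. If
$\Gamma$ is width-2-affine, rewrite the formula as a system of equations and
join two variables when they occur in a common equation. In a connected
component the value of one variable determines all the others, so we can list
the at most two solutions of each component. The answer is positive if and
only if every component has a solution and $x=1$ in a solution of least
cardinality of its own component.

Hardness will come from the next statement.

\begin{proposition}\label{prop:E3}
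If a constraint language $\Gamma$ is not 0-valid, not Horn and not
width-2-affine, then $\E3\in\wclos{\Gamma}$.
\end{proposition}

Its proof consists of three applications of one observation.

\begin{lemma}\label{lem:prime}
Let $\psi$ be a conjunction of constraints with relations in $\wclos{\Gamma}$.
If $\psi$ has a positive prime implicate $y_1\lor\dots\lor y_k$, then
$\E{j}\in\wclos{\Gamma}$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Give weight 1 to $y_1,\dots,y_j$ and weight 2 to $y_{j+1},\dots,y_k$. Every
model costs at least~1, and a model of cost~1 makes exactly one of
$y_1,\dots,y_j$ true. By \eqref{eq:prime}, each of these $j$ possibilities
occurs in a model of cost~1. So we have defined $\E{j}$ on $y_1,\dots,y_j$,
and Lemma~\ref{lem:subst} applies.
\end{proof}

\begin{lemma}\label{lem:E1}
If $\Gamma$ is not 0-valid, then $\E1\in\wclos{\Gamma}$.
\end{lemma}

\begin{proof}
Let $R\in\Gamma$ be a relation that is not 0-valid. The all-0 assignment
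falsifies some prime implicate of $R$. This clause is positive, and it has at
least one literal since $R\neq\emptyset$. Apply Lemma~\ref{lem:prime}.
\end{proof}

\begin{lemma}\label{lem:E2}
If $\Gamma$ is not Horn and $\E1\in\wclos{\Gamma}$, then
$\E2\in\wclos{\Gamma}$.
\end{lemma}

\begin{proof}
Let $R\in\Gamma$ be a relation that is not Horn. Then $R(x_1,\dots,x_n)$ has a
prime implicate $y_1\lor\dots\lor y_k\lor\neg z_1\lor\dots\lor\neg z_l$ with
$k\ge2$. The formula
\[
\psi=R(x_1,\dots,x_n)\land\E1(z_1)\land\dots\land\E1(z_l)
\]
entails $y_1\lor\dots\lor y_k$. The models that \eqref{eq:prime} provides for
$y_1,\dots,y_k$ set every $z_i$ to~1, so they satisfy $\psi$. Hence
$y_1\lor\dots\lor y_k$ is a prime implicate of $\psi$. Apply
Lemma~\ref{lem:prime}.
\end{proof}

\begin{lemma}\label{lem:E3}
If $\Gamma$ is not width-2-affine and $\E2\in\wclos{\Gamma}$, then
$\E3\in\wclos{\Gamma}$.
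\end{lemma}

\begin{proof}
Let $R\in\Gamma$ be a relation that is not width-2-affine, and put
\[
\psi=R(x_1,\dots,x_n)\land\E2(x_1,x_1')\land\dots\land\E2(x_n,x_n').
\]
The models of $\psi$ are those of $R(x_1,\dots,x_n)$, extended by
$x_i'=\neg x_i$. Writing $x_i'$ for $\neg x_i$ thus turns each prime implicate
of $R$ into a positive prime implicate of $\psi$. If one of them has three or
more literals, apply Lemma~\ref{lem:prime}.

Otherwise all prime implicates of $R$ have one or two literals. One of them,
say $\ell\lor\ell'$, has two literals that are true together in some tuple of
$R$. For if not, each two-literal prime implicate could be replaced by the
equation $\ell\oplus\ell'=1$, and $R$ would be width-2-affine. By
\eqref{eq:prime}, the pair $(\ell,\ell')$ also takes the values $10$ and $01$,
and it never takes the value $00$. So $\psi$, with all weights 0, defines
$\rOR$ on the two variables that stand for $\ell$ and $\ell'$. Now consider
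\[
\rOR(a,b)\land\rOR(b,c)\land\rOR(a,c)\land
\E2(a,a')\land\E2(b,b')\land\E2(c,c'),
\]
with weight 1 on $a,b,c$. Its optimal models are the three models in which
exactly two of $a,b,c$ are true, so it defines $\E3$ on $a',b',c'$. By
Lemma~\ref{lem:subst}, first $\rOR$ and then $\E3$ belong to $\wclos{\Gamma}$.
\end{proof}

Lemmas~\ref{lem:E1}, \ref{lem:E2} and \ref{lem:E3}, in this order, prove
Proposition~\ref{prop:E3}.

\begin{proof}[Proof of hardness in Theorem~\ref{thm:main}]
Let $\Gamma$ be in none of the three classes, and let $L\in\THETA$. Given a
word $s$, build the weighted $\{\E3\}$-formula and the variable $x$ of
Lemma~\ref{lem:hard}. By Proposition~\ref{prop:E3} and Lemma~\ref{lem:subst}
we can turn it into a weighted $\Gamma$-formula, and by
Lemma~\ref{lem:unweight} into a satisfiable $\Gamma$-formula $\phi$. All
cardinality-minimal models of $\phi$ set $x$ to 1 if $s\in L$, and all of them
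set $x$ to 0 if $s\notin L$. Hence $s\mapsto(\phi,x)$ is a polynomial-time
reduction from $L$ to $\CMS(\Gamma)$.
\end{proof}

\section{Example of application}

\Cardminsat\ is a form of credulous reasoning. Since all the
cardinality-minimal models of our hard instances agree on $x$, the same proof
settles its skeptical counterpart.

\begin{corollary}
Let $\Gamma$ be a constraint language. Deciding whether a variable $x$ is true
in \emph{all} cardinality-minimal models of a $\Gamma$-formula is in
$\mathrm{P}$ when $\Gamma$ is 0-valid, Horn or width-2-affine, and is
$\THETA$-complete in all other cases.
\end{corollary}

\begin{proof}
The reduction is unchanged. For the upper bounds, run the algorithms of
Section~\ref{sec:proof} looking for a cardinality-minimal model with $x=0$,
and negate the answer.
\end{proof}

\section{Conclusion}

We have proved the dichotomy for \Cardminsat\ without Post's lattice, weak
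bases or any earlier classification. The hardness of $\CMS(\{\rOR\})$ and of
$\CMS(\{\rXOR\})$, from which the reductions for the co-clones in \cite{COS23}
start, is obtained here as a special case. For $\rXOR$, Example~\ref{ex:xor}
is all that has to be checked. The proof also explains the boundary: a
language outside the three tractable classes can simulate every Boolean
circuit in its optimal models. It may be worth trying the same approach on
belief revision and abduction under cardinality minimality.

\begin{thebibliography}{99}

\bibitem{BH91}
S.~R. Buss and L.~Hay.
On truth-table reducibility to SAT.
\emph{Information and Computation}, 91(1):86--102, 1991.

\bibitem{COS23}
N.~Creignou, F.~Olive, and J.~Schmidt.
Complexity of reasoning with cardinality minimality conditions.
In \emph{Proc.\ AAAI}, 2023. arXiv:2303.01571.

\bibitem{CPW18}
N.~Creignou, R.~Pichler, and S.~Woltran.
Do hard SAT-related reasoning tasks become easier in the Krom fragment?
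\emph{Logical Methods in Computer Science}, 14(4:10):1--25, 2018.

\bibitem{Dalal88}
M.~Dalal.
Investigations into a theory of knowledge base revision.
In \emph{Proc.\ AAAI}, pages 475--479, 1988.

\bibitem{EG95}
T.~Eiter and G.~Gottlob.
The complexity of logic-based abduction.
\emph{Journal of the ACM}, 42(1):3--42, 1995.

\bibitem{FZ15}
P.~Fulla and S.~\v{Z}ivn\'y.
A Galois connection for weighted (relational) clones of infinite size.
arXiv:1502.05086, 2015.

\bibitem{JKT11}
P.~Jonsson, F.~Kuivinen, and J.~Thapper.
Min CSP on four elements: moving beyond submodularity.
In \emph{Proc.\ CP}, 2011. arXiv:1102.2880.

\bibitem{JLSU14}
P.~Jonsson, V.~Lagerkvist, J.~Schmidt, and H.~Uppman.
Relating the time complexity of optimization problems in light of the
exponential-time hypothesis.
In \emph{Proc.\ MFCS}, 2014. arXiv:1406.3247.

\bibitem{KSTW01}
S.~Khanna, M.~Sudan, L.~Trevisan, and D.~P. Williamson.
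The approximability of constraint satisfaction problems.
\emph{SIAM Journal on Computing}, 30(6):1863--1920, 2001.

\bibitem{Krentel88}
M.~W. Krentel.
The complexity of optimization problems.
\emph{Journal of Computer and System Sciences}, 36(3):490--509, 1988.

\bibitem{Lagerkvist14}
V.~Lagerkvist.
Weak bases of Boolean co-clones.
\emph{Information Processing Letters}, 114(9):462--468, 2014.

\bibitem{Post41}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Princeton University Press, 1941.

\bibitem{Schaefer78}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc.\ STOC}, pages 216--226, 1978.

\bibitem{SS08}
H.~Schnoor and I.~Schnoor.
Partial polymorphisms and constraint satisfaction problems.
In \emph{Complexity of Constraints}, LNCS 5250, pages 229--254. Springer,
2008.

\bibitem{Thapper10}
J.~Thapper.
\emph{Aspects of a Constraint Optimisation Problem}.
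PhD thesis, Link\"oping University, 2010.

\bibitem{ZH02}
B.~Zanuttini and J.-J. H\'ebrard.
A unified framework for structure identification.
\emph{Information Processing Letters}, 81(6):335--339, 2002.

\end{thebibliography}

\end{document}
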